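\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,a4}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\centerline{\Large\bf Colourings of Planar Quasicrystals}\vspace{2mm}
\centerline{\Large\bf with Arbitrary Symmetry}\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Colourings of planar quasicrystals have been counted under three
restrictions: the underlying module is a ring of cyclotomic integers,
it has class number one, and one colour class is similar to the whole
module. We remove all three. For a planar module of any finite rank,
we give closed Dirichlet series that count all colourings compatible
with its translations, sorted by their colour symmetry groups. We also
count the perfect colourings of a generic orbit of any planar space
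group, symmorphic or not. This determines the subgroup zeta functions
of all planar quasicrystallographic groups, and extends the known
formulae for the $17$ wallpaper groups.
\end{abstract}\vspace{5mm}

A colouring of a crystal or quasicrystal is compatible with a symmetry
if that symmetry only permutes the colours, see \cite{Li} for
background. The combinatorial side of the subject asks which numbers of
colours can occur, and how many colourings there are for each of them.
Throughout, a colouring is a partition, so the names of the colours
play no role.

For planar quasicrystals, the known answers concern the modules
$\cM_n=\ZZ[\xi_n]$, where $\xi_n=\exp(2\pi i/n)$, and their Bravais
colourings, which are the partitions into the cosets of a principal
ideal. After \cite{B}, Baake, Grimm and Scheffer \cite{BGS} completed
the count for $\phi(n)\le 8$. Baake and Grimm \cite{BG} then treated
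all $29$ cases of class number one, and the colour symmetry groups of
these colourings were found in \cite{BPF}. Both \cite{BGS} and
\cite{BG} pose the problem without the Bravais restriction. For planar
lattices, more is known: their sublattices have been sorted by
symmetry \cite{Ru}, and du Sautoy, McDermott and Smith \cite{SMS}
counted the subgroups of the $17$ wallpaper groups. Some
three-dimensional space groups are treated in \cite{AA}.

Here, we solve both of these counting problems for every order of
rotational symmetry, every rank and every class number. Our tool is
the Solomon zeta function \cite{So}, which counts submodules of finite
index. It is known for maximal orders (Hey's formula, see \cite{So})
and for hereditary orders \cite{BR,Ly1}. Lynch \cite{Ly2} has recently
reduced the general case to a finite enumeration, and has evaluated it
for all lattices over the group ring of a group of prime order,
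extending \cite{Wi}. We indicate below where these results reappear.
To our knowledge, the closed formulae for the subgroups of all planar
space groups, and the complete count of coset colourings by symmetry,
are new.

Let $M\subset\mathbb{C}$ be a finitely generated subgroup of rank $d$
that spans the plane, and let $G\subset{\rm O}(2)$ be a finite group
that preserves $M$. Suppose that a colouring of $M$ with $k$ colours is
compatible with all translations by $M$. Then the colour class of $0$
is a subgroup $L$ of index $k$, and the other classes are its cosets.
The colour symmetry group, taken within $M\rtimes G$, is
$M\rtimes G_L$, where $G_L$ is the stabiliser of $L$. The coset
colourings that are compatible with a subgroup $H\subset G$ thus have
the generating function
\begin{equation}
 F_H(s) \; = \; \sum_{L:\;HL=L} \frac{1}{[M:L]^{s}}\, .
\end{equation}

Next, let $\cG$ be a planar space group, by which we mean a group of
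isometries with translation group $M$ and group of linear parts $G$. It
need not split over $M$. As $\cG$ is countable, a generic point has
trivial stabiliser, and its orbit can be identified with $\cG$. The
perfect colourings of this orbit, meaning those compatible with all of
$\cG$, are the partitions into the left cosets of a subgroup
$\mathcal{S}$. They are counted by the subgroup zeta function
\begin{equation}\label{zeta}
 \zeta^{}_{\cG}(s) \; = \; \sum_{H\subset G}\frac{S_H(s)}{[G:H]^{s}}\, ,
 \qquad
 S_H(s) \; = \; \sum_{\mathcal{S}}\frac{1}{[M:\mathcal{S}\cap M]^{s}}\, ,
\end{equation}
where the last sum runs over the subgroups of finite index whose group
of linear parts is $H$. This decomposition is the one used in
\cite{SMS}. We do not treat orbits in special position, other than $M$
itself.

The group $H$ is either a rotation group $C_m$ or a dihedral group
$D_m$ of order $2m$. Put
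\[
 R=\ZZ[\xi_m],\qquad K=\QQ(\xi_m),\qquad K^{+}=K\cap\mathbb{R},\qquad
 r=d/\phi(m).
\]
For $D_m$ with $m\ge 2$, choose two generating reflections
$\sigma,\tau$, so that $\xi=\tau\sigma$ is a primitive $m$th root of
unity. For $D_1=\{1,\sigma\}$, put $\tau=-\sigma$. We write $A=1+\sigma$
and $B=1+\tau$, and denote fixed points by superscripts. The answer for
$D_m$ involves a few invariants at one \emph{exceptional prime} $p$.

If $m\ge3$ is a power, or twice a power, of an odd prime, then $p$ is
that prime. We let $a$ and $b$ be the dimensions of the eigenspaces of
$\sigma$ on $M/(\xi-\bar\xi)M$ for the eigenvalues $1$ and $-1$, so that
$a+b=r$. If $m\in\{1,2,4,8,\dots\}$, then $p=2$, and we put
\begin{equation}\label{abc}
 a=\dim_{\FF_2} M^{\sigma}/AM,\qquad b=\dim_{\FF_2} M^{\tau}/BM,\qquad
 c=(r-a-b)/2 .
\end{equation}
For all other $m$, there is no exceptional prime.

Choose elements of $\cG$ with linear parts $\sigma$ and $\tau$. Their
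squares are translations, by $u_0\in M^{\sigma}$ and $v_0\in M^{\tau}$
say. The classes $u\in M^{\sigma}/AM$ and $v\in M^{\tau}/BM$ of these
vectors do not depend on the choice, and vanish when $\cG$ is
symmorphic. For $m=1$, only $u$ is defined.

With $\zeta^{}_K$ the Dedekind zeta function, let
\[
 \Xi_{K,r}(s)=\prod_{j=0}^{r-1}\zeta^{}_K(s-j),\qquad \Xi_r=\Xi_{\QQ,r}.
\]
An asterisk will mean that the Euler factors at $2$ are omitted. At the
exceptional prime, we write $t=p^{-s}$ and
$(t)_k=\prod_{j=0}^{k-1}(1-p^jt)$, and $\binom{a}{i}_p$ is the Gaussian
binomial coefficient. We need the polynomials
\begin{align}
 W_{a,b}(t_+,t_-) &= \sum_{i,j}\binom{a}{i}_{\!p}\binom{b}{j}_{\!p}\,
     p^{ij}\,t_+^{i}\,t_-^{j}, \\
 U_{a,b}(t) &= \sum_{h}\binom{a}{h}_{\!2}\binom{b}{h}_{\!2}\,
     |{\rm GL}_h(\FF_2)|\;t^{h},
\end{align}
and, for $p=2$, the rational functions
\begin{align}
 Z_{a,b,0}(t) &= \frac{U_{a,b}(t)}{(t)_a\,(t)_b}
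   && (m\le 2), \label{Z2}\\
 Z_{a,b,0}(t) &= \frac{1}{(t^2)_{a+b}}\sum_{i,j}
   \binom{a}{i}_{\!2}\binom{b}{j}_{\!2}\,2^{ij}\,t^{i+j}\,
   U_{a-i+j,\,b+i-j}(t) && (m\ge 4), \label{Z4}\\
 Z_{a,b,c}(t) &= \sum_{h=0}^{c}\binom{c}{h}_{\!2}\,t^{c-h}\,
   Z_{a+c-h,\,b+c-h,\,0}(2^ht). \label{Zc}
\end{align}

\medskip\noindent
{\bf Theorem.} {\em For every planar module $M$, every space group
$\cG$ as above and every $H\subset G$, the series $F_H$ and $S_H$ are
given by Table~\ref{tab:main}, with the factor $T(t)$ taken from
Table~\ref{tab:T}.}\medskip

\begin{table}[t]
\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
$H$ & $F_H(s)$ & $S_H(s)$\\
\hline
$C_1$ & $\Xi_d(s)$ & $\Xi_d(s)$\\
$C_m$, $m\ge2$ & $\Xi_{K,r}(s)$ & $\Xi_{K,r}(s-1)$\\
\hline
$D_m$, no exceptional $p$ & $\Xi_{K^+,r}(2s)$ & $\Xi_{K^+,r}(2s-2)$\\
$D_m$, $m=p,p^2,\dots$ & $W_{a,b}(t,t)\,\Xi_{K^+,r}(2s)$ &
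   $W_{a,b}(t,p^2t)\,\Xi_{K^+,r}(2s-2)$\\
$D_m$, $m=2p,2p^2,\dots$ & $W_{a,b}(t,t)\,\Xi_{K^+,r}(2s)$ &
   $W_{a,b}(pt,pt)\,\Xi_{K^+,r}(2s-2)$\\
\hline
$D_m$, $m=4,8,\dots$ & $Z_{a,b,c}(t)\,\Xi^*_{K^+,r}(2s)$ &
   $T(t)\,\Xi^*_{K^+,r}(2s-2)$\\
$D_2$ & $Z_{a,b,c}(t)\,\Xi^*_{a+c}(s)\,\Xi^*_{b+c}(s)$ &
   $T(t)\,\Xi^*_{a+c}(s-1)\,\Xi^*_{b+c}(s-1)$\\
$D_1$ & $Z_{a,b,c}(t)\,\Xi^*_{a+c}(s)\,\Xi^*_{b+c}(s)$ &
   $T(t)\,\Xi^*_{a+c}(s)\,\Xi^*_{b+c}(s-1)$\\
\hline
\end{tabular}
\caption{The generating functions. In the middle block $p$ is odd, and
in the last block $p=2$.\label{tab:main}}
\end{center}
\end{table}

\begin{table}[t]
\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
$m$ & classes & $T(t)$\\
\hline
$1$ & $u=0$ & $(1-t)Z_{a,b+1,c}(t)$\\
    & $u\ne0$ & $Z_{a-1,b,c}(2t)$\\
\hline
$2$ & $u=v=0$ & $(1-t)^2Z_{a+1,b+1,c}(t)-tZ_{a,b,c}(2t)$\\
    & $u\ne0$, $v=0$ & $(1-2t)Z_{a,b,c}(2t)$\\
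    & $u\ne0$, $v\ne0$ & $Z_{a-1,b-1,c}(4t)$\\
\hline
$\ge4$ & $u=v=0$ & $(1+t^2)Z_{a+1,b+1,c}(t)
      -t\bigl(Z_{a+2,b,c}(t)+Z_{a,b+2,c}(t)+Z_{a,b,c}(2t)\bigr)$\\
    & $u\ne0$, $v=0$ & $Z_{a-1,b+1,c}(2t)-2tZ_{a,b,c}(2t)$\\
    & $u\ne0$, $v\ne0$ & $Z_{a-1,b-1,c}(4t)$\\
\hline
\end{tabular}
\caption{The Euler factor of $S_H$ at $2$ when $m$ is a power of $2$. If
$u=0$ and $v\neq0$, interchange $\sigma$ and $\tau$.\label{tab:T}}
\end{center}
\end{table}

The entry $F_{C_m}$ with $r=1$ contains the Dedekind zeta functions of
\cite{BGS,BG}. For class number larger than one, it also counts the
colourings by non-principal ideals. For $m\le2$, the function
$Z_{a,b,c}$ is the one found by Lynch \cite{Ly2}.

\bigskip
The proof starts with a reduction to single primes. Let $\Lambda$ be
the ring of real linear maps generated by $H$. It is $R$ for $C_m$ and
$R\oplus R\sigma$ for $D_m$. The $H$-invariant subgroups $L$ are the
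$\Lambda$-submodules of $M$. Let $O$ be $R$ in the first case and
$R\cap\mathbb{R}$ in the second. This is a Dedekind domain in the
centre of $\Lambda$.

Let $w(L)$ be the number of subgroups $\mathcal{S}$ with linear parts
$H$ and $\mathcal{S}\cap M=L$. Such a subgroup amounts to a choice of
lifts of the generators of $H$, taken modulo $L$, that satisfy the
relations of $H$ modulo $L$. An isometry whose linear part is a
rotation of order $m\ge2$ has itself order $m$. Hence $w(L)=[M:L]$ for
$C_m$ with $m\ge2$, while $w(L)=1$ for $C_1$. For $D_m$ with $m\geq2$,
the relation $(\tau\sigma)^m=1$ lifts automatically for the same reason.
Composing the chosen lift of $\sigma$ with the translation by $x$
changes $u_0$ into $u_0+Ax$. So $w(L)$ is the number of solutions
$(x,y)\in(M/L)^2$ of
\begin{equation}\label{lift}
 u_0+Ax=0,\qquad v_0+By=0\qquad\mbox{in } M/L .
\end{equation}
For $m=1$, the second equation and the unknown $y$ are absent.

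The module $M/L$ and the equations (\ref{lift}) split over the primes
$\mathfrak{p}$ of $O$. Therefore $F_H$ and
$S_H=\sum_L w(L)[M:L]^{-s}$ are Euler products. We fix $\mathfrak{p}$
and complete everything at $\mathfrak{p}$, keeping the notation. All
submodules that we count have finite index. By Hey's formula, the
submodules of $O^r$ have the generating function
\begin{equation}\label{hey}
 \prod_{j=0}^{r-1}\bigl(1-q^{j-s}\bigr)^{-1},\qquad q=|O/\mathfrak{p}| .
\end{equation}
This proves the two cyclic rows of Table~\ref{tab:main}.

Let now $H=D_m$ with $m\ge3$. We recall from \cite[Chs.~1 and 2]{W} that
$1-\eta$ is a unit if $\eta\neq 1$ is a root of unity whose order is not
a prime power. If the order is a power of $p$, then $1-\eta$ generates
the only prime of $\QQ(\eta)$ above $p$, which is totally ramified.
Hence $\xi-\bar\xi=\xi(1-\xi^{-2})$ is a unit unless $\mathfrak{p}$ lies
above the exceptional prime.

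Suppose that it is a unit. Each element $z$ of a $\Lambda$-module $Y$ is
then uniquely of the form $z_1+\xi z_2$ with $z_1,z_2\in Y^{\sigma}$,
where $z_2=(z-\sigma z)/(\xi-\bar\xi)$. So $L\mapsto L^{\sigma}$ is a
bijection onto the $O$-submodules of $M^{\sigma}\simeq O^r$, and
$[M:L]=[M^{\sigma}:L^{\sigma}]^2$. Moreover, $A$ maps $Y$ onto
$Y^{\sigma}$, because $A\bigl(\xi z/(\xi-\bar\xi)\bigr)=z$ for
$z\in Y^{\sigma}$. The same holds for $\tau$. Each equation in
(\ref{lift}) thus has $[M:L]^{1/2}$ solutions, and $w(L)=[M:L]$. By
(\ref{hey}), we obtain the Euler factors of $\Xi_{K^+,r}(2s)$ and
$\Xi_{K^+,r}(2s-2)$.

If $m\le2$ and $\mathfrak{p}$ is odd, then $M=M^{\sigma}\oplus M^{\tau}$,
and $L$ splits accordingly. The two equations in (\ref{lift}) have
$[M^{\tau}:L^{\tau}]$ and $[M^{\sigma}:L^{\sigma}]$ solutions,
respectively. The ranks of $M^\sigma$ and $M^\tau$ are $a+c$ and $b+c$,
by (\ref{dec}) below. This gives the odd Euler factors in the last two
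rows.

At the exceptional prime, we use a count for hereditary orders, compare
\cite{BR,Ly1}. We prove it in the form that we need.

\medskip\noindent
{\bf Lemma.} {\em Let $O$ be a complete discrete valuation ring with
uniformiser $\pi$ and residue field $\FF_p$. Grade $D=O[\Pi]$, where
$\Pi^2=\pi$, so that $O$ is even and $\Pi$ is odd. Let $Y$ be a graded
free $D$-module of type $(a,b)$, that is, with $a$ even and $b$ odd
basis vectors. Give a graded submodule $X$ the weight
$t_+^{\ell_+}t_-^{\ell_-}$, where $p^{\ell_+}$ and $p^{\ell_-}$ are the
orders of the even and odd parts of $Y/X$. The total weight is
\[
 W_{a,b}(t_+,t_-)\big/(t_+t_-)_{a+b}\, ,
\]
and the term $(i,j)$ of $W_{a,b}$ accounts for submodules of type
$(a-i+j,\,b+i-j)$.}\medskip

\noindent{\em Proof.}
Order the basis $e_1,\dots,e_{a+b}$ with the even vectors first. Fix a
set of digits for $O/\pi O$ that contains $0$. Each submodule $X$ has a
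unique Hermite basis
\[
 f_\nu=\Pi^{k_\nu}e_\nu+\sum_{\mu<\nu}c_{\mu\nu}e_\mu ,
\]
where $c_{\mu\nu}$ is a polynomial in $\Pi$ of degree less than $k_\mu$
whose coefficients are digits. If $X$ is graded, one homogeneous
component of $f_\nu$ has the same form and lies in $X$. By uniqueness,
$X$ is graded precisely when all $f_\nu$ are homogeneous.

Write $k_\mu=2h_\mu+\delta_\mu$ with $\delta_\mu\in\{0,1\}$. There are
$p^{h_\mu}$ choices for $c_{\mu\nu}$, with an extra factor $p$ when
$\delta_\mu=1$ and $f_\nu$ has the parity of $e_\mu$. The index $\mu$
contributes $(t_+t_-)^{h_\mu}$ to the weight. If $\delta_\mu=1$, it
contributes one more factor $t_\pm$, according to the parity of $e_\mu$.
Summation over all $h_\mu$ gives $1/(t_+t_-)_{a+b}$.

Now let $\delta_\mu=1$ for $i$ even and $j$ odd basis vectors, so that
$X$ has the stated type. An extra factor $p$ arises from each pair
$\mu<\nu$ within one block with $(\delta_\mu,\delta_\nu)=(1,0)$, and
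from each of the $ij$ pairs in different blocks with
$(\delta_\mu,\delta_\nu)=(1,1)$. Summing over the positions of the ones,
the pairs of the first kind give $\binom{a}{i}_p\binom{b}{j}_p$.
\hfill$\square$\medskip

For an odd exceptional prime, take $\Pi=\xi-\bar\xi$, so that $D=R$, and
grade by the eigenspaces of $\sigma$. By Nakayama's lemma, $M$ is graded
free of type $(a,b)$. Its $\Lambda$-submodules are its graded
submodules, and $t_\pm=t$ gives the factor of $F_H$. As $2$ is
invertible, both equations in (\ref{lift}) are solvable, and the first
has $p^{\ell_-}$ solutions. Modulo $\Pi$, we have $\xi\equiv1$ for $m$
odd and $\xi\equiv-1$ for $m$ even. Since $\tau=\xi\sigma$, the second
equation has $p^{\ell_-}$ or $p^{\ell_+}$ solutions, respectively. So we
substitute $(t,p^2t)$ or $(pt,pt)$ for $(t_+,t_-)$, which completes the
middle block of Table~\ref{tab:main}.

\bigskip
There remains the exceptional prime $2$, where $\Lambda$ is not
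hereditary and (\ref{lift}) need not be solvable. By a lattice, we now
mean a finitely generated module without $\ZZ_2$-torsion. We first
construct a ring $\Gamma\supset\Lambda$, idempotents $e_+$ and
$e_-=1-e_+$ of $\Gamma$, and an ideal $J$ of $\Gamma$, such that
\begin{equation}\label{glue}
 \Gamma/J=\FF_2e_+\times\FF_2e_-,\qquad \Lambda=\ZZ_2+J,\qquad A,B\in J .
\end{equation}
For $m\le2$, take $e_\pm=(1\pm\sigma)/2$,
$\Gamma=\ZZ_2e_+\oplus\ZZ_2e_-$ and $J=2\Gamma$.

For $m\ge4$, the elements $\omega=1+\xi$ and $\pi=\omega\bar\omega$ are
uniformisers of $R$ and $O$. Let $\Lambda$ act faithfully on $R$, with
$\sigma$ as complex conjugation. Then $\tau\omega=\omega$, and in the
$O$-basis $1,\omega$ we find
\[
 A=\begin{pmatrix}2&\pi\\0&0\end{pmatrix},\quad
 AB=\begin{pmatrix}\pi&2\pi\\0&0\end{pmatrix},\quad
 B=\begin{pmatrix}0&0\\1&2\end{pmatrix},\quad
 BA=\begin{pmatrix}0&0\\2&\pi\end{pmatrix}.
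\]
Put
\[
 \Gamma=\begin{pmatrix}O&\pi O\\O&O\end{pmatrix},\qquad
 \Pi=\begin{pmatrix}0&\pi\\1&0\end{pmatrix},\qquad
 J=\Pi\Gamma=\begin{pmatrix}\pi O&\pi O\\O&\pi O\end{pmatrix},
\]
and let $e_+,e_-$ be the two diagonal matrix units. Because $1-4/\pi$ is
a unit, $A$ and $AB$ span the first row of $J$ over $O$, while $B$ and
$BA$ span the second. The ring $\Lambda$ is generated by $O$, $A$ and
$B$. Hence $\Lambda=O+J=\ZZ_2+J$, which proves (\ref{glue}). Since
$\Pi^2=\pi$ and $\Pi e_+=e_-\Pi$, the $\Gamma$-lattices are the graded
free modules of the Lemma.

In both cases, $\Lambda$ is local with radical $J$. Put
$P_\pm=\Gamma e_\pm$. Every $\Gamma$-lattice $Y$ is a direct sum of
copies of $P_+$ and $P_-$, whose generators can be any lifts, within
$e_\pm Y$, of bases of the two components of $Y/JY$. We have
$JP_\pm\simeq P_\pm$ for $m\le2$ and $JP_\pm\simeq P_\mp$ for $m\ge4$.
In particular, $J\simeq P_+\oplus P_-$. By (\ref{glue}), $\Lambda$ is
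the preimage in $P_+\oplus P_-$ of the diagonal of $\FF_2^2$.

We claim that
\begin{equation}\label{dec}
 M\;\simeq\;P_+^{\,a}\oplus P_-^{\,b}\oplus\Lambda^{c}.
\end{equation}
Indeed, $Y=\Gamma M$ satisfies $JY\subset M\subset Y$, and $M/JY$
projects onto both components of $Y/JY$. By Goursat's lemma, the
components have bases such that $M/JY$ is spanned by some of the basis
vectors, together with the sums of the remaining ones in pairs, one
from each component. Lifting these bases gives a decomposition of the
form (\ref{dec}).

To identify the multiplicities, note that $P_+$ has a generator fixed
by $\sigma$, and $P_-$ one fixed by $\tau$. For $m\ge4$, we have
$P_+\simeq R$ and $P_-\simeq\omega R$, with generators $1$ and $\omega$.
The matrices above show that $P_+^{\sigma}/AP_+$ and $P_-^{\tau}/BP_-$
have order $2$ and are spanned by these generators, and that
$P_+^{\tau}=BP_+$ and $P_-^{\sigma}=AP_-$. For $m\le2$, the same
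statements are immediate. The module
$\Lambda=R\oplus\sigma R=R\oplus\tau R$ contributes to neither quotient
in (\ref{abc}). These quotients are killed by $2$, so they are
unchanged by completion. This proves (\ref{dec}).

Next, we show that $Z_{a,b,c}$ counts the submodules $L$ of (\ref{dec}).
Let first $c=0$, so that $M$ is a $\Gamma$-lattice. As in \cite{Ly2}, we
sort the $L$ by $X=\Gamma L$. They correspond to the subspaces of $X/JX$
that project onto both components. If these components have dimensions
$\alpha$ and $\beta$, such a subspace of codimension $h$ is given by an
$h$-dimensional quotient of each component and an isomorphism between
the two. So the $L$ that belong to $X$ contribute
$[M:X]^{-s}\,U_{\alpha,\beta}(t)$. Summation over $X$ gives (\ref{Z2})
by Hey's formula, and (\ref{Z4}) by the Lemma.

For general $c$, we split off a free summand, a familiar device for such
counts, compare \cite{HJ}. Let $Y$ be any $\Lambda$-lattice.
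\begin{itemize}
\item[$(*)$] The submodules of $Y\oplus\Lambda$ that project onto
$\Lambda$ are the modules $L+\Lambda(z,1)$, with $L\subset Y$ and
$z\in Y/L$ uniquely determined. Their index is $[Y:L]$, so summation
over $z$ replaces $t$ by $2t$.
\end{itemize}
The other submodules are those of $Y\oplus J$, which has index $2$. The
counting functions therefore satisfy
\begin{equation}\label{rec}
 Z_{a,b,c+1}(t)=Z_{a,b,c}(2t)+t\,Z_{a+1,b+1,c}(t).
\end{equation}
Its solution is (\ref{Zc}), because
$\binom{c+1}{h}_2=\binom{c}{h}_2+2^{c+1-h}\binom{c}{h-1}_2$. This
completes the column $F_H$.

Finally, we evaluate $T(t)=\sum_L w(L)[M:L]^{-s}$. Following the
standard passage from group extensions to module extensions, we turn
the solutions of (\ref{lift}) into submodules of a larger lattice. We
will need
\begin{equation}\label{quot}
 (\Lambda/\Lambda A,\ \Lambda/\Lambda B)\;\simeq\;
 \begin{cases}(P_-,P_+), & m\le2,\\ (P_+,P_-), & m\ge4 .\end{cases}
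\end{equation}
This is clear for $m\le2$. For $m\ge4$, both quotients are free of rank
one over $R$. They are therefore isomorphic to the submodules of $R$
generated by $\xi-\bar\xi$ and $(\xi-\bar\xi)\omega$, which elements are
killed by $A$ and $B$, respectively. As $\xi-\bar\xi$ is $\pi$ times a
unit of $R$, (\ref{quot}) follows.

Let $m\ge2$. The number $w(L)$ depends on $u_0,v_0$ only through $u,v$.
If $u=0$, take $u_0=0$ and put $M_\sigma=0$ and
$E_\sigma=\Lambda/\Lambda A$. If $u\ne0$, a change of basis in $P_+^a$
lets us take for $u_0$ the $\sigma$-fixed generator of a summand $P_+$
of $M$. Call this summand $M_\sigma$, identify it with $\Lambda A=RA$ by
$u_0\mapsto A$, and put $E_\sigma=\Lambda$. In both cases, the image
$\varepsilon_\sigma$ of $1$ in $E_\sigma$ satisfies
$A\varepsilon_\sigma=u_0$, and $E_\sigma/M_\sigma=\Lambda/\Lambda A$.
Define $M_\tau\subset E_\tau$ and $\varepsilon_\tau$ in the same way,
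using $v$, $B$ and $P_-$. We then have
\[
 M=M'\oplus M_\sigma\oplus M_\tau\;\subset\;
 E=M'\oplus E_\sigma\oplus E_\tau .
\]

The solutions $(x,y)$ of (\ref{lift}) are precisely the $\Lambda$-linear
sections of the map
$E/L\to E/M=\Lambda/\Lambda A\oplus\Lambda/\Lambda B$, where the two
generators are sent to $\varepsilon_\sigma+x$ and $\varepsilon_\tau+y$.
The sections, in turn, correspond to the submodules $E'\subset E$ with
$E'+M=E$ and $E'\cap M=L$. For these, $[E:E']=[M:L]$. By Nakayama's
lemma, $E'+M=E$ holds if and only if $E'$ maps onto
\[
 V=E_\sigma/JE_\sigma\oplus E_\tau/JE_\tau\simeq\FF_2^2 .
\]
So $T(t)$ counts the submodules of $E$ that map onto $V$. We write $Z[Y]$
for the counting function of all submodules of a lattice $Y$.

If $u=v=0$, then $E\simeq M\oplus P_+\oplus P_-$. Inclusion and
exclusion over the three lines of $V$ gives
\begin{align*}
 T \;=\; {}& Z[M\oplus P_+\oplus P_-]-t\,Z[M\oplus JP_+\oplus P_-]
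        -t\,Z[M\oplus P_+\oplus JP_-]\\
      &-t\,Z[M\oplus\Lambda]+2t^2\,Z[M\oplus JP_+\oplus JP_-].
\end{align*}
Inserting the types of $JP_\pm$, and using (\ref{rec}) for the fourth
term, we obtain the two entries with $u=v=0$ in Table~\ref{tab:T}.

If $u\ne0$, then $E_\sigma=\Lambda$, and $E'$ must project onto it. By
$(*)$, we have $T(t)=T'(2t)$, where $T'$ counts the submodules of
$M'\oplus E_\tau$ that project onto $E_\tau$. For $v\ne0$, a second use
of $(*)$ gives $T'(t)=Z_{a-1,b-1,c}(2t)$. For $v=0$, we have
\[
 T'=Z[M'\oplus E_\tau]-t\,Z[M'\oplus JE_\tau],
\]
where $M'$ has the invariants $(a-1,b,c)$ and $E_\tau$ is given by
(\ref{quot}). This yields the remaining entries with $m\ge2$.

For $m=1$, the same argument applies with $M_\tau$ and $E_\tau$ omitted.
It gives $T=(1-t)Z[M\oplus P_-]$ if $u=0$, and $T(t)=Z_{a-1,b,c}(2t)$
otherwise. The Theorem is proved.\hfill$\square$

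\bigskip
The possible numbers of colours can now be read off. For a prime $p$,
let $\ell$ and $\ell'$ be the least positive integers with
$p^{\ell}\equiv1$ and $p^{\ell'}\equiv\pm1$ modulo the $p$-free part of
$m$. These are the residue degrees of $p$ in $K$ and $K^+$. A coset
colouring with $k$ colours that is compatible with $H$ exists precisely
when $k$ is a product of basic indices. For $C_m$, these are the numbers
$p^{\ell}$. For $D_m$ with $m\ge3$, they are the numbers $p^{2\ell'}$,
except that the exceptional prime is itself a basic index. Indeed, all
composition factors at that prime have order $p$. For $D_1$ and $D_2$,
every $k$ occurs.

Let $\widetilde F_H$ count the colourings whose colour symmetry group is
exactly $M\rtimes H$. If $G=D_N$, a subgroup $D_m$ lies in a unique
subgroup $D_{me}$ for each divisor $e$ of $N/m$. M\"obius inversion gives
\begin{equation}\label{exact}
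 \widetilde F_{D_m}=\sum_{e\mid N/m}\mu(e)\,F_{D_{me}},\qquad
 \widetilde F_{C_m}=\sum_{e\mid N/m}\mu(e)\,F_{C_{me}}
   -\sum_{D}\widetilde F_{D},
\end{equation}
where $D$ runs over the $N/m$ dihedral subgroups with rotation group
$C_m$. For $G=C_N$, the last sum is absent. By Burnside's lemma, the
colourings up to the action of $M\rtimes G$ are counted by
$|G|^{-1}\sum_{g\in G}F_{\langle g\rangle}$.

Let us specialise to $M=\cM_n$, for any $n\ge3$ with $n\not\equiv2$
(mod $4$). Here $d=\phi(n)$ and $G=D_N$ with $N={\rm lcm}(2,n)$. The
reflections are $\sigma_j(z)=\xi_N^{\,j}\bar z$. For the subgroup $D_m$
with $\sigma=\sigma_j$, the invariants are listed in
Table~\ref{tab:cyc}.

\begin{table}[t]
\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}
\hline
$p$ & $n$ & $(a,b)$ for $j$ even & $(a,b)$ for $j$ odd\\
\hline
odd & not a power of $p$ & $(\frac r2,\frac r2)$ & $(\frac r2,\frac r2)$\\
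    & a power of $p$ & $(\frac{r+1}2,\frac{r-1}2)$ &
                       $(\frac{r-1}2,\frac{r+1}2)$\\
\hline
$2$ & not a power of $2$ & $(0,0)$ & $(0,0)$\\
    & a power of $2$, $m<n$ & $(1,1)$ & $(0,0)$\\
    & a power of $2$, $m=n$ & $(1,0)$ & $(0,1)$\\
\hline
\end{tabular}
\caption{The invariants of $\cM_n$ at the exceptional prime $p$ of
$D_m$.\label{tab:cyc}}
\end{center}
\end{table}

In the first row, let $n'\ge3$ be the $p$-free part of $n$. Then
$\xi_{n'}-\bar\xi_{n'}$ is invertible modulo $p$ and interchanges the
two eigenspaces. In the second row, $\varpi=\xi_n-\bar\xi_n$ generates
the prime above $p$, and $\xi_N\equiv-1$ modulo $\varpi$. So $\sigma_j$
acts as $(-1)^{i+j}$ on $\varpi^iM/\varpi^{i+1}M$ for $0\le i<r$, and
$r$ is odd.

In the third row, $n$ has an odd prime factor $l$, and
$\theta=-\sum_{i=1}^{(l-1)/2}\xi_l^{\,i}$ satisfies
$\theta+\bar\theta=1$. Any $z$ fixed by a reflection $\sigma_j$ thus
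equals $(1+\sigma_j)(\theta z)$. In the last two rows, $M$ is the direct
sum of the $n/2$ lines $\ZZ\xi_n^i$, which $\sigma_j$ permutes. It fixes
no line if $j$ is odd. If $j$ is even, it fixes two lines, and acts on
them with opposite signs. Hence $a=1$ or $a=0$ according as $j$ is even
or odd. The value of $b$ follows in the same way, because the index of
$\tau$ has the parity of $j$ unless $m=n$.

Every colour symmetry group of a coset colouring of $\cM_n$ contains
$-1$, and there is no other restriction on $H$. More precisely, for $m$
even, the number of colourings with at most $X$ colours and group exactly
$\cM_n\rtimes H$ is asymptotic to a positive constant times
\[
 X^{r}\quad (H=C_m),\qquad X^{r/2}\quad (H=D_m,\ m\ge4),\qquad
 X^{d/2}\log X\quad (H=D_2).
\]
To see this, we use Delange's theorem \cite[Ch.~II.7]{T}. Suppose that a
Dirichlet series with non-negative coefficients converges for
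${\rm Re}(s)>\alpha>0$, and extends holomorphically to
${\rm Re}(s)=\alpha$ apart from a pole of order $\nu$ at $\alpha$. Then
its summatory function is asymptotic to $CX^{\alpha}(\log X)^{\nu-1}$
with $C>0$. By Tables~\ref{tab:main} and \ref{tab:cyc}, this applies to
$F_H$ with $(\alpha,\nu)=(r,1)$, $(r/2,1)$ and $(d/2,2)$, respectively.
Here, (\ref{Z2})--(\ref{Zc}) show that the exceptional factor is
holomorphic for ${\rm Re}(s)\ge\alpha$, and it is positive at $\alpha$.
Since $\phi(me)\ge2\phi(m)$ for even $m$ and $e>1$, each larger group has
a smaller $\alpha$. By (\ref{exact}), $\widetilde F_H$ thus has the same
asymptotics as $F_H$.

As a first example, we return to the sevenfold module of \cite{BGS}.
Four types of colour symmetry group occur, with seven conjugate copies
of $D_2$, and their series begin as follows:
\begin{align*}
 \widetilde F_{D_{14}}(s) &= \textstyle 1+\frac{1}{7^s}+\frac{1}{49^s}
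     +\frac{1}{64^s}+\frac{3}{169^s}+\ldots\\
 \widetilde F_{C_{14}}(s) &= \textstyle \frac{2}{8^s}+\frac{6}{29^s}
     +\frac{6}{43^s}+\frac{2}{56^s}+\frac{2}{64^s}+\ldots\\
 \widetilde F_{D_{2}}(s) &= \textstyle \frac{7}{2^s}+\frac{26}{3^s}
     +\frac{91}{4^s}+\frac{62}{5^s}+\frac{182}{6^s}+\frac{113}{7^s}
     +\frac{771}{8^s}+\ldots\\
 \widetilde F_{C_{2}}(s) &= \textstyle \frac{14}{2^s}+\frac{182}{3^s}
     +\frac{2030}{4^s}+\frac{3472}{5^s}+\frac{21658}{6^s}
     +\frac{18816}{7^s}+\frac{91756}{8^s}+\ldots
\end{align*}
The first two lines add up to the series of \cite{BGS}. The colouring
with eight colours shown there represents one of
$1+771+91756/14=7326$ congruence classes of coset colourings with eight
colours.

As a second example, take the decagonal space group
$\cG=\cM_5\rtimes D_{10}$. With $t=2^{-s}$, equation (\ref{zeta}) becomes
\begin{align*}
 \zeta^{}_{\cG}(s) \;=\; {}&
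   \Bigl(1+\frac{2}{2^s}+\frac{5}{5^s}+\frac{26}{10^s}\Bigr)
   \zeta^{}_{\QQ(\sqrt5)}(2s-2)
   +\Bigl(\frac1{2^s}+\frac1{4^s}\Bigr)\zeta^{}_{\QQ(\xi_5)}(s-1)\\
 &+\frac{5}{5^s}\,(1+44t^2+256t^4)\,\Xi_2(s-1)^2
   +\frac{\Xi_4(s-1)}{10^s}+\frac{\Xi_4(s)}{20^s}\\
 &+\frac{10}{10^s}\,(1-3t+26t^2-24t^3+64t^4)\,\Xi_2(s)\,\Xi_2(s-1)\\
 \;=\; {}& \textstyle 1+\frac{3}{2^s}+\frac{1}{4^s}+\frac{10}{5^s}
   +\frac{102}{10^s}+\frac{120}{15^s}+\frac{16}{16^s}+\ldots
\end{align*}
A generic orbit of this group thus has $102$ perfect colourings with ten
colours, and none with three, six, seven, eight or nine.

\end{document}
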